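\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ATLsc}{\ensuremath{\mathsf{ATL}_{sc}}}
\newcommand{\ATLscs}{\ensuremath{\mathsf{ATL}^*_{sc}}}
\newcommand{\SL}{\ensuremath{\mathsf{SL}}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Nx}{\mathbf{X}\,}
\newcommand{\Un}{\mathbin{\mathbf{U}}}
\newcommand{\Gl}{\mathbf{G}\,}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\View}{\mathrm{View}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\ex}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\al}[1]{[\![#1]\!]}

\title{Satisfiability of ATL with strategy contexts:\\ how much concurrency is decidable?}
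\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability of ATL with strategy contexts (\ATLsc) and of Strategy Logic (\SL) is undecidable in general. Laroussinie and Markey showed that it becomes decidable on turn-based games, and on games with a bounded number of moves.

We settle all upper bounds on the number of moves of each agent and on the number of successors of a state. For \ATLsc, decidability extends to games in which every state either is turn-based, or has boundedly many successors and at most two agents with unboundedly many moves. With two agents, it is enough that one of the three numbers be bounded in each state. No other restriction of this kind is decidable. As soon as two agents matter, the problem is \Tower-complete, $\Pi^0_1$-complete or equivalent to second-order arithmetic, and we determine which. We obtain the same trichotomy for \SL, with a smaller decidable region.
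\end{abstract}

\section{Introduction}

Alternating-time temporal logic~\cite{AHK02} extends CTL with quantifiers over the strategies of coalitions. Each quantifier discards the strategies chosen earlier, so the logic says little about how strategies interact. ATL with strategy contexts~\cite{BDLM09} keeps these strategies, and Strategy Logic~\cite{CHP10,MMV10} stores them in variables. Model checking is decidable for both logics, with non-elementary complexity~\cite{DLM12,LM15}.

Satisfiability is harder. It is undecidable for \SL~\cite{MMV10,MMPV17}, and Troquard and Walther~\cite{TW12} proved the same for \ATLsc{} with three agents, by embedding the modal logic $S5^3$. Pshenitsyn~\cite{Psh26} recently showed that the problem for \SL{} is equivalent to true second-order arithmetic. His reduction has five agents, three of which choose simultaneously among infinitely many moves. On the positive side, Laroussinie and Markey~\cite{LM13,LM15} proved both logics decidable on turn-based games, and on games with a given bound on the number of moves. A separate line of work restricts the formulas instead of the games, as in the one-goal fragment of \SL~\cite{MMPV17}.

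Both theorems of Laroussinie and Markey limit the size of the interaction that takes place in a state. In this paper we treat all such limits: we may bound the number of moves of any agent and the number of successors, and different states may obey different bounds. For \ATLsc{} we find two new decidable classes.
\begin{itemize}
\item With any number of agents, each state either is turn-based, or has boundedly many successors and at most two agents with unboundedly many moves. This class contains both classes of~\cite{LM13}. It also allows, for instance, two agents to bid arbitrary integers simultaneously, the next state depending on who bids higher.
\item With two agents, each state has boundedly many successors, or one of the agents has boundedly many moves there.
\end{itemize}
We then prove that these classes are maximal, and compute the degree of every remaining case (Theorem~\ref{thm-main}). The jump can be abrupt. With three agents, letting a second agent choose between just two moves in an otherwise turn-based state raises the problem to second-order arithmetic. For \SL, the maximal decidable classes are the mixtures of the two classes of~\cite{LM13} (Theorem~\ref{thm-sl}).

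As in~\cite{LM13}, our algorithms end with a satisfiability test for a monadic logic on trees. However, a move can no longer be written as a label of the tree. Under bounded branching we replace it with its first-order type, in the manner of Feferman and Vaught~\cite{FV59}. With two agents we show that a strategy can be evaluated on the part of the tree that it allows, provided that the edges carry a finite summary of the alternatives.

\section{Definitions}

\subsection{Games and their shapes}

The agents are $1,\dots,n$. We write $\overline\NN=\{1,2,\dots\}\cup\{\omega\}$.

\begin{definition}
A \emph{form} is a surjection $\delta\colon A_1\times\dots\times A_n\to O$ between non-empty countable sets. The elements of $A_i$ are the \emph{moves} of agent~$i$, and those of $O$ are the \emph{outcomes}. The \emph{shape} of the form is $(|A_1|,\dots,|A_n|;|O|)$.

A \emph{concurrent game structure}, or \emph{game}, consists of a countable set of states, a labelling $\ell$ of the states by sets of atomic propositions, and, for each state, a form whose outcomes are states. It is \emph{finite} if it has finitely many states and moves.
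\end{definition}

We work in the unfolding of a game from its initial state. Its \emph{nodes} are the finite sequences of states that can be played, and the outcomes at a node are its children. A \emph{strategy} of agent~$i$ maps each node to one of the moves of~$i$ there. Thus, as in~\cite{LM13}, strategies see past states but not past moves. A \emph{profile} $\sigma=(\sigma_1,\dots,\sigma_n)$ determines one \emph{play} from each node.

\begin{definition}
A \emph{bound} is a tuple $(m_1,\dots,m_n;d)\in\overline\NN^{n+1}$. Let $B$ be a finite non-empty set of bounds. A \emph{$B$-form} is a form whose shape is componentwise below some bound of~$B$, and a \emph{$B$-game} is a game that uses only $B$-forms.
\end{definition}

Turn-based games correspond to the $n$ bounds $(1,\dots,\omega,\dots,1;\omega)$, which we also call \emph{turn-based}. Games with at most $\alpha$ moves correspond to $(\alpha,\dots,\alpha;\alpha^n)$. If all the $m_i$ are finite, we may assume that $d$ is finite. If $d=1$, moves have no effect, and we may assume that all the $m_i$ are~$1$.

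Agent $i$ is \emph{active} if some bound of $B$ has $m_i\ge2$ and $d\ge2$. An inactive agent never influences the play, and can be deleted from games and formulas.

\subsection{ATL with strategy contexts}

The state and path formulas of \ATLscs{} are
\[
\Phi::=p\mid\neg\Phi\mid\Phi\vee\Phi\mid\ \rangle A\langle\,\Phi\mid\langle A\rangle\Psi,
\qquad
\Psi::=\Phi\mid\neg\Psi\mid\Psi\vee\Psi\mid\Nx\Psi\mid\Psi\Un\Psi,
\]
where $A$ is a set of agents. They are evaluated under a \emph{context}~$F$, which gives strategies to some of the agents. The operator $\rangle A\langle$ removes the strategies of $A$ from~$F$. Formula $\langle A\rangle\Psi$ holds at a node $v$ if $A$ has strategies with the following property: writing $F'$ for $F$ overwritten by these strategies, $\Psi$ holds under $F'$ along every path from $v$ that follows~$F'$. The fragment \ATLsc{} has only the path formulas $\Nx\Phi$ and $\Phi\Un\Phi$ and their negations.

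A \emph{$B$-model} of $\Phi$ is a $B$-game whose initial state satisfies $\Phi$ under the empty context. We write $\Sat(B)$ for the set of formulas that have a $B$-model.

\subsection{Monadic second-order logic}

Our trees are unordered, countably branching and without leaves. Their nodes and edges carry labels from finite alphabets.

An \emph{automaton} has a finite set $Q$ of states, some of them initial, and a priority for each state. For each state $q$ and node label $a$ it has a condition $\Delta(q,a)$. This is a Boolean combination of statements ``at least $t$ children are in state $q'$ and are reached by an edge labelled~$\lambda$''. A \emph{run} assigns one state to each node so that all these conditions hold. It is \emph{accepting} if, on every branch, the largest priority seen infinitely often is even.

We use the following facts~\cite{Wal02}. From a sentence of monadic second-order logic (MSO), one can compute an automaton that has an accepting run from an initial state on exactly the trees satisfying the sentence. Satisfiability of MSO is decidable, and every satisfiable sentence holds in the unfolding of a finite graph. The running time of these algorithms is a tower of exponentials whose height is linear in the number of quantifier alternations. We also use the positional determinacy of parity games on arbitrary graphs~\cite{Zie98}. The class \Tower, with its elementary reductions, is that of~\cite{Sch16}.

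\section{The satisfiability problem}

\subsection{The classification}

A bound $(m_1,\dots,m_n;d)$ is \emph{wild} if $d=\omega$, $m_i=\omega$ and $m_j\ge2$ for some $i\ne j$. It is \emph{$k$-wide} if $d\ge2$ and at least $k$ of the $m_i$ equal~$\omega$.

\begin{theorem}\label{thm-main}
Assume that $n\ge2$ and that all agents are active in~$B$. The following holds for both \ATLsc{} and \ATLscs.
\begin{enumerate}
\item If $n\ge3$ and $B$ contains a wild bound, then $\Sat(B)$ is many-one equivalent to true second-order arithmetic.
\item If $n\ge3$ and $B$ contains a $3$-wide bound but no wild bound, or if $n=2$ and $(\omega,\omega;\omega)\in B$, then $\Sat(B)$ is $\Pi^0_1$-complete.
\item In all other cases $\Sat(B)$ is \Tower-complete, and each of its formulas has a finite $B$-model.
\end{enumerate}
In cases 1 and 2, the formulas with a finite $B$-model are recursively inseparable from those with no $B$-model.
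\end{theorem}

The upper bound in case~1 is routine: games and strategies are coded by subsets of~$\NN$, so the semantics can be written in second-order arithmetic (see also~\cite{Psh26}). The other upper bounds are Theorems~\ref{thm-narrow} and~\ref{thm-two}, and the lower bounds are proved in Section~\ref{sec-lower}. Theorem~\ref{thm-narrow} also gives decidability and finite models when at most one agent is active.

The theorem decides every monotone restriction on shapes, including those such as finite branching that are not given by bounds.

\begin{corollary}
Let $\mathcal D\subseteq\overline\NN^{n+1}$ be non-empty and downward closed. There is a finite set $B$ of bounds such that the finite shapes in $\mathcal D$ are exactly the finite shapes below~$B$. Satisfiability over the games with all shapes in $\mathcal D$ is decidable if, and only if, $\Sat(B)$ is.
\end{corollary}

\begin{proof}
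The set $B$ exists by Dickson's lemma. If $s\in\mathcal D$, then infinitely many of the finite truncations of $s$ are below the same bound of~$B$, and hence so is~$s$. Our class of games therefore lies between the finite $B$-games and all $B$-games. In the decidable cases these two classes satisfy the same formulas. In the other cases, inseparability applies.
\end{proof}

\subsection{Complete contexts}

It is convenient to give every agent a strategy at all times. \emph{Core formulas} are
\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\Nx\varphi\mid\varphi\Un\varphi\mid\exists_i\varphi .
\]
They are evaluated at a node $v$ under a profile~$\sigma$. Temporal operators follow the play of $\sigma$ from~$v$, and $\exists_i$ chooses a new strategy for agent~$i$. We use $\forall_i$ and $\Gl$ as usual, and write $\exists_A$ and $\forall_A$ for blocks of quantifiers. Truth at $v$ depends only on the restriction of $\sigma$ to the subtree of~$v$, and $\exists_i\varphi$ does not depend on~$\sigma_i$. A game is a model of $\varphi$ if $\varphi$ holds at its root under some profile.

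\begin{lemma}
There are polynomial translations from \ATLscs{} to core formulas, and from core formulas to \ATLsc, that preserve the class of models.
\end{lemma}

\begin{proof}
For a set $C$ of agents, let $t_C$ commute with the Boolean and temporal operators, and put
\[
t_C(\,\rangle A\langle\,\Phi)=t_{C\setminus A}(\Phi),\qquad
t_C(\langle A\rangle\Psi)=\exists_A\,\forall_{\{1,\dots,n\}\setminus(A\cup C)}\ t_{A\cup C}(\Psi).
\]
The paths that follow a context are exactly the plays of its completions. Let $F$ have domain $C$ and let $\sigma$ be any completion of~$F$. By induction, a formula holds under $F$ along the play of $\sigma$ if, and only if, its image under $t_C$ holds under~$\sigma$. So $t_\emptyset$ is the first translation.

For the second, replace $\exists_i\varphi$ with $\langle\{i\}\rangle(\bot\Un\varphi)$, and put $\langle\emptyset\rangle$ before each original temporal operator. Then place the result $\Phi$ inside $\langle\{1,\dots,n\}\rangle(\bot\Un\Phi)$.
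\end{proof}

We use core formulas from now on.

\section{Bounded branching}\label{sec-narrow}

Assume that $B$ has no wild bound. Then every bound is turn-based or \emph{narrow}, meaning that $d$ is finite. Let $D$ be the largest finite value of~$d$ in~$B$ (or~$1$ if there is none). A \emph{table} is a map $\delta\colon A_1\times\dots\times A_n\to\{1,\dots,D\}$ which, seen as a form onto its image, is below a narrow bound of~$B$. The \emph{types} of a tuple $a$ of moves are defined by
\[
\tp_0(a)=\delta(a),\qquad
\tp_{k+1}(a)=(\delta(a),T_1,\dots,T_n),\quad\text{where } T_i=\{\tp_k(a[i\mapsto b])\mid b\in A_i\}.
\]
The $k$-types range over a finite computable set $\mathrm{Tp}_k$. Let $\mathrm{Real}_k\subseteq\mathrm{Tp}_k$ be the set of those that occur in some table.

\begin{lemma}\label{lem-real}
Membership in $\mathrm{Real}_k$ is $\Pi^0_1$, uniformly in~$k$. If no bound is $3$-wide, it is decidable, and every member occurs in a finite table.
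\end{lemma}

\begin{proof}
Both ``$\tp_k(a)=t$'' and the bounds are expressible in many-sorted first-order logic. The first claim follows from the completeness and L\"owenheim--Skolem theorems.

For the second, fix a narrow bound. Up to renaming, only agents $1$ and $2$ may have $m_i=\omega$. There are finitely many choices for the move sets of the agents with finite~$m_i$, and for a set of at most $d$ permitted values. Fix one. A table is then a finite family of relations $P_{c,o}(x,y)$, stating that the outcome is $o$ when the unbounded agents play $x$ and $y$ and the others play~$c$. Quantifiers over the moves of the bounded agents become finite disjunctions. Hence the existence of a tuple of type $t$ is a sentence with two variables. Such a sentence, if satisfiable, has a model of exponential size~\cite{GKV97}.
\end{proof}

A \emph{skeleton} is a tree, labelled with atomic propositions, in which each node is marked in one of two ways. It may be \emph{owned} by an agent whose turn-based bound is in~$B$. Or it may be \emph{narrow}, and then it has exactly $D$ children, numbered $1,\dots,D$. Attaching a table to each narrow node yields a $B$-game: an owner picks a child, and a table gives the number of the next child. Every unfolded $B$-game is obtained in this way, after adding unreachable children.

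A \emph{$k$-annotation} $Y$ gives each narrow node an element of $\mathrm{Tp}_k$, and selects one child of each owned node. It can be coded by a tuple of sets of nodes. It determines a next node for every node, namely the selected child or the child whose number is recorded in the type. Once tables are attached, a profile $\sigma$ induces a $k$-annotation $Y_k(\sigma)$, and this next node is the one played by~$\sigma$.

For $\varphi$ of quantifier depth at most~$k$, we define an MSO formula $[\varphi]_k(v,Y)$ on skeletons. Propositions and Boolean operators are unchanged. The operators $\Nx$ and $\Un$ are expressed along the next-node function of~$Y$. Finally,
\[
[\exists_i\varphi]_{k+1}(v,Y)\ =\ \exists Y'.\ \m{step}_i(Y,Y')\wedge[\varphi]_k(v,Y').
\]
Here $\m{step}_i(Y,Y')$ says that $Y'$ is a $k$-annotation with two properties. At each narrow node, its type belongs to the component $T_i$ of the type given by~$Y$. At each node owned by an agent other than~$i$, it selects the same child as~$Y$.

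\begin{lemma}\label{lem-ann}
For any skeleton with tables attached, $\varphi$ holds at $(v,\sigma)$ if, and only if, the skeleton satisfies $[\varphi]_k(v,Y_k(\sigma))$.
\end{lemma}

\begin{proof}
We use induction on~$\varphi$; only the quantifier needs an argument. A strategy chooses its moves independently at different nodes. So the annotations $Y'$ satisfying $\m{step}_i(Y_{k+1}(\sigma),Y')$ are exactly the annotations $Y_k(\sigma')$ where $\sigma'$ differs from $\sigma$ only for agent~$i$.
\end{proof}

\begin{theorem}\label{thm-narrow}
If $B$ has no wild bound, then $\Sat(B)$ is in $\Pi^0_1$. If it has no $3$-wide bound either, then $\Sat(B)$ is in \Tower, and each of its formulas has a finite $B$-model.
\end{theorem}

\begin{proof}
Let $\varphi$ have quantifier depth~$k$. For $S\subseteq\mathrm{Tp}_k$, let $\Theta_S$ say that the tree is a skeleton labelled with a $k$-annotation~$Y$, that $Y$ uses only types in~$S$, and that $[\varphi]_k(\mathit{root},Y)$ holds. We claim that $\varphi\in\Sat(B)$ if, and only if, $\Theta_S$ is satisfiable for some $S\subseteq\mathrm{Real}_k$.

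One direction is immediate from Lemma~\ref{lem-ann}. For the other, take a finite graph whose unfolding satisfies~$\Theta_S$. Attach to each narrow vertex a table and a tuple of moves realising its type. The profile that plays these tuples and the selected children induces~$Y$, so it satisfies~$\varphi$. The game is finite if the tables are.

The sets $S$ for which $\Theta_S$ is satisfiable can be computed, so Lemma~\ref{lem-real} gives membership in $\Pi^0_1$, decidability and finite models. Finally, the size of $\Theta_S$ is a tower of height $O(|\varphi|)$, and it has $O(|\varphi|)$ alternations. The algorithm is therefore in \Tower.
\end{proof}

\section{Two-agent case}

In this section $n=2$ and $B$ is arbitrary. Unbounded branching prevents us from describing a move by its type in a table with fixed outcomes. We first introduce a logic for single forms, and then reduce satisfiability of core formulas to satisfiability in that logic.

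\subsection{Local formulas}

A \emph{line} is a move of either agent. The lines of agent~$1$ are \emph{rows} and those of agent~$2$ are \emph{columns}. Let $O(L)$ be the set of outcomes that are possible when line $L$ is played. An \emph{incidence} is a pair $(L,o)$ with $o\in O(L)$. Given unary predicates $P$ on outcomes, the \emph{incidence formulas} are
\[
\alpha::=\top\mid P\mid\neg\alpha\mid\alpha\vee\alpha\mid\Diamond\alpha\mid\#_t\,\alpha .
\]
At an incidence $(L,o)$:
\begin{itemize}
\item $P$ holds if $o\in P$;
\item $\Diamond\alpha$ holds if the other agent has a line $L'$ that yields $o$ against~$L$, and $(L',o)$ satisfies~$\alpha$;
\item $\#_t\,\alpha$ holds if $(L,o')$ satisfies $\alpha$ for at least $t$ outcomes $o'\in O(L)$.
\end{itemize}
A \emph{local sentence} is a Boolean combination of statements ``some incidence of agent $i$ satisfies~$\alpha$''.

Over unary predicates and equality, every MSO formula is effectively equivalent to a Boolean combination of atomic formulas and statements ``at least $t$ elements satisfy a given Boolean combination of the predicates''~\cite{Beh22}. This gives the following closure property.
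\begin{quote}
$(\ast)$\quad Consider $O(L)$ with the distinguished element~$o$, and with finitely many unary predicates defined by incidence formulas on~$L$. Every MSO property of this structure is expressed at $(L,o)$ by a computable incidence formula.
\end{quote}

\begin{lemma}\label{lem-local}
Satisfiability of local sentences in $B$-forms is in $\Pi^0_1$. If $(\omega,\omega;\omega)\notin B$, it is decidable in elementary time, and finite forms suffice.
\end{lemma}

\begin{proof}
Local sentences and bounds are first-order, which gives the first claim. For the second, we treat each bound $(m_1,m_2;d)$ separately. If $m_1$ and $m_2$ are finite, there are finitely many cases to try. If both are infinite, then $d$ is finite. We then fix the outcomes and their predicates, and use one binary relation for each outcome. The sentence becomes a two-variable sentence, as in Lemma~\ref{lem-real}.

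By symmetry, the remaining case is $m_1=\omega$ with $m_2$ finite. Take a model of a sentence~$\theta$. We see a row as the tuple $r=(r_c)_c$ of its outcomes, indexed by the columns. Let $t$ be at least $m_2$ and at least every threshold in~$\theta$. The \emph{colour} of an outcome $o$ consists of its predicates, the columns $c$ with $o\in O(c)$, and, for each such~$c$, the subformulas of $\theta$ true at $(c,o)$. Let $O'$ contain $t$ outcomes of each colour, or all of them if there are fewer.

Call two tuples \emph{similar} if they have the same colour in each coordinate and the same equalities between coordinates. The new form has the same columns, and its rows are all the tuples over $O'$ that are similar to an old row. Since $t\ge m_2$, we have:
\begin{quote}
if $r$ is an old row and $o\in O'$ has the colour of $r_c$, then some new row $r'$ similar to $r$ has $r'_c=o$.
\end{quote}
In particular, column $c$ now has the outcomes $O(c)\cap O'$, and every old row is similar to a new one.

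We show by induction that each subformula keeps its value at $(c,o)$ for $o\in O(c)\cap O'$, and that it has the same value at $(r',r'_c)$ as it had at $(r,r_c)$ whenever $r'$ is similar to~$r$. On rows, both $\Diamond$ and $\#$ are preserved by similarity. On columns, $\#$ is preserved by the choice of~$t$. Consider $\Diamond\alpha$ at $(c,o)$. An old witness gives a new one by the property displayed above. A new witness $r'$ is similar to an old row~$r$, which witnesses $\Diamond\alpha$ at $(c,r_c)$. As $r_c$ and $o$ have the same colour, $\Diamond\alpha$ held at $(c,o)$.

The new form thus satisfies~$\theta$. It has exponential size, and no more outcomes than the old one.
\end{proof}

\subsection{From formulas to automata}

Let $\Lambda$ be a finite set of incidence formulas, whose predicates are interpreted as sets of nodes. For a strategy $\sigma_i$ and a node~$v$, let $\View_\Lambda(v,\sigma_i)$ be the tree of the nodes reachable from $v$ when agent $i$ follows~$\sigma_i$. Each node $u$ is labelled with~$\ell(u)$. The edge from $u$ to $o$ is labelled with the set of formulas of $\Lambda$ true at $(\sigma_i(u),o)$.

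\begin{definition}
A \emph{system} is a finite sequence of \emph{layers} $(i,\Lambda,\mathcal A)$, where $i$ is an agent and $\mathcal A$ is an automaton with edge labels in~$2^\Lambda$. The automata have disjoint sets of states, and $\Lambda$ only uses predicates $Z_q$ for states $q$ of earlier layers. In a game, for a state $q$ of~$\mathcal A$, the predicate $Z_q$ is the set of nodes $v$ such that $\mathcal A$ has an accepting run from $q$ on $\View_\Lambda(v,\sigma_i)$ for some strategy~$\sigma_i$.
\end{definition}

\begin{proposition}\label{prop-view}
Let $\{i,j\}=\{1,2\}$ and $\chi=\exists_j\psi$. One can compute a system, a finite set $\Lambda$ of incidence formulas over its predicates, and an MSO sentence $\Psi$ such that, in every game,
\[
(v,\sigma)\models\chi\quad\text{iff}\quad\View_\Lambda(v,\sigma_i)\models\Psi .
\]
\end{proposition}

\begin{proof}
We use induction on~$\chi$, and assume by symmetry that $j=2$. Then $\psi$ is an LTL formula over atomic propositions, formulas $U_1,U_2,\dots$ beginning with~$\exists_2$, and formulas $V_1,V_2,\dots$ beginning with~$\exists_1$. Apply the induction hypothesis to all of them. Concatenate the systems, and let $\Lambda_0$ be the union of the sets of incidence formulas. The subtree of a view at a node $u$ is the view from~$u$. Hence the set of nodes where $U_l$ holds is MSO-definable in the views of~$\sigma_1$, and the set where $V_l$ holds is MSO-definable in the views of~$\sigma_2$.

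Take an automaton that checks a labelling of a view of $\sigma_2$ by the truth values of the~$V_l$, and move this labelling into its states. We get an automaton~$\mathcal A$, with a set $y(q)$ of formulas $V_l$ for each state~$q$. Every view has an accepting run from an initial state. In each such run, if node $u$ is in state~$q$, then $y(q)$ is the set of the $V_l$ true at~$u$. Append the layer $(2,\Lambda_0,\mathcal A)$ to the system.

By $(\ast)$, for states $q,q'$ of $\mathcal A$ and a node label~$a$, there is an incidence formula $\beta_{q,a,q'}$ that holds at $(L,o)$ exactly when some assignment $g$ of states to $O(L)$ satisfies
\[
\Delta(q,a),\qquad g(o)=q',\qquad\text{and}\qquad o'\in Z_{g(o')}\ \text{ for all }o'\in O(L)\setminus\{o\}.
\]
We claim that $(v,\sigma)\models\chi$ if, and only if, there are a branch $u_0u_1\dots$ of the view of $\sigma_1$ from~$v$, and states $q_0q_1\dots$, such that:
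\begin{enumerate}
\item[(a)] $q_0$ is initial and the sequence satisfies the parity condition;
\item[(b)] $(\sigma_1(u_k),u_{k+1})\models\Diamond\beta_{q_k,\ell(u_k),q_{k+1}}$ for all $k$;
\item[(c)] the LTL formula $\psi$ holds on the branch when each $U_l$ has its true value under~$\sigma_1$, and $V_l$ is declared true at $u_k$ when $V_l\in y(q_k)$.
\end{enumerate}

Suppose that a strategy $\tau$ of agent~$2$ witnesses~$\chi$. Take an accepting run of $\mathcal A$ on the view of~$\tau$ from an initial state, and restrict it to the play of $(\sigma_1,\tau)$. The columns $\tau(u_k)$ witness~(b), and (a) and~(c) are clear.

Conversely, assume (a)--(c). Let $\tau(u_k)$ be a column witnessing~(b), and give its outcomes the states of the corresponding assignment~$g$. Below each of these outcomes $o'\ne u_{k+1}$, use a strategy and a run that witness $o'\in Z_{g(o')}$. These subtrees are pairwise disjoint and do not meet the branch. Extending $\tau$ arbitrarily elsewhere, we obtain a strategy and a run on its view. The run is accepting, because each branch either is $u_0u_1\dots$ or enters one of these subtrees. So $y(q_k)$ gives the true values of the $V_l$ under~$\tau$. The play of $(\sigma_1,\tau)$ is $u_0u_1\dots$, and it satisfies $\psi$ by~(c).

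This proves the claim. Let $\Lambda$ consist of $\Lambda_0$ and all the formulas $\Diamond\beta_{q,a,q'}$. The existence of a branch and states satisfying (a)--(c) is then an MSO property of $\View_\Lambda(v,\sigma_1)$.
\end{proof}

Given a core formula~$\varphi$, apply the proposition to $\exists_2\varphi$, and append a last layer $(1,\Lambda,\mathcal A)$ with $\mathcal A$ an automaton for~$\Psi$. A game is then a model of $\varphi$ exactly when its root is in $Z_q$ for some initial state $q$ of the last layer.

\subsection{Satisfiability}

It remains to verify the predicates $Z_q$ by local conditions and conditions on paths. We adapt the standard method for the $\mu$-calculus~\cite{SE89}; see~\cite{FLV10} for a version with general one-step modalities.

A layer $(i,\Lambda,\mathcal A)$ defines a parity game. From a position $(u,q)$, Eve chooses a line $L$ of agent $i$ at~$u$ and an assignment $g$ of states to $O(L)$ that satisfies $\Delta(q,\ell(u))$. She loses if she cannot do so. Adam then picks $o\in O(L)$, and the game continues from $(o,g(o))$. Every node is reached by a single path, so a winning strategy of Eve amounts to a strategy of agent $i$ together with an accepting run. Hence Eve wins from $(u,q)$ if, and only if, $u\in Z_q$.

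Let $Q$ be the set of all states of the system. A \emph{certificate} gives each node $u$ a \emph{letter} $(\ell(u),z(u),R(u))$, with $z(u)\subseteq Q$ and $R(u)\subseteq Q^2$. It must satisfy the following conditions, in which each $Z_q$ is read as $\{o\mid q\in z(o)\}$.
\begin{enumerate}
\item[(C1)] If $q\in z(u)$, then Eve has a choice $(L,g)$ at $(u,q)$ such that $g(o)\in z(o)$ and $(q,g(o))\in R(o)$ for all $o\in O(L)$.
\item[(C2)] If $q\notin z(u)$, then for each choice $(L,g)$ at $(u,q)$ there is $o\in O(L)$ with $g(o)\notin z(o)$ and $(q,g(o))\in R(o)$.
\item[(C3)] Let $u_0u_1\dots$ be a path from any node, and let $(q_k,q_{k+1})\in R(u_{k+1})$ for all~$k$. If $q_k\in z(u_k)$ for all~$k$, then $q_0q_1\dots$ satisfies the parity condition. If $q_k\notin z(u_k)$ for all~$k$, then it does not.
\end{enumerate}

\begin{lemma}\label{lem-cert}
Every game has a certificate, and in every certificate $z(u)=\{q\mid u\in Z_q\}$.
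\end{lemma}

\begin{proof}
For existence, take the true values for~$z$, and fix positional strategies for Eve and Adam that win on their whole winning regions. For a child $o$ of~$u$, put $(q,q')$ in $R(o)$ if some round from $(u,q)$ to $(o,q')$ follows the strategy of the winner of $(u,q)$. Then (C1) and (C2) hold. A sequence as in (C3) is a play that follows the strategy of the winner, so (C3) holds too.

For correctness, we use induction on the layers. Once $z$ is correct for the earlier layers, the choices in (C1) and (C2) are those of the true parity game. If $q\in z(u)$, then (C1) gives Eve a strategy from $(u,q)$, which is winning by~(C3). If $q\notin z(u)$, then (C2) and (C3) give Adam a winning strategy.
\end{proof}

\begin{theorem}\label{thm-two}
For $n=2$, $\Sat(B)$ is in $\Pi^0_1$. If $(\omega,\omega;\omega)\notin B$, then $\Sat(B)$ is in \Tower, and each of its formulas has a finite $B$-model.
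\end{theorem}

\begin{proof}
Build the system for~$\varphi$, keeping in $\ell$ only the propositions of~$\varphi$. By $(\ast)$, conditions (C1) and (C2) at a node with letter $c$ form a local sentence $\theta_c$, whose predicates describe the letters of the outcomes. For a set $S$ of letters, call $(c,S)$ \emph{feasible} if $\theta_c$ holds in some $B$-form whose outcomes carry letters from~$S$.

For a set $\mathcal F$ of such pairs, let $\Theta_{\mathcal F}$ be the MSO sentence on letter-labelled trees saying that:
\begin{itemize}
\item $z(\mathit{root})$ contains an initial state of the last layer;
\item (C3) holds;
\item at every node, the pair formed by its letter and the set of letters of its children is in~$\mathcal F$.
\end{itemize}
We claim that $\varphi\in\Sat(B)$ if, and only if, $\Theta_{\mathcal F}$ is satisfiable for some set $\mathcal F$ of feasible pairs. A certificate of a model gives one direction.

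For the other, take a finite graph whose unfolding satisfies $\Theta_{\mathcal F}$. For each vertex $s$, choose a form $\delta_s$ that witnesses the feasibility of its pair. For each outcome $o$ of $\delta_s$, choose a successor $h(s,o)$ of $s$ with the same letter as~$o$. Our game has the states $(s,o)$, each lying over the vertex $h(s,o)$, and an initial state lying over the initial vertex. A state over $s'$ has the letter of $s'$ and the form $\delta_{s'}$, in which outcome $o'$ is the state $(s',o')$.

Conditions (C1) and (C2) hold by the choice of the forms. Condition (C3) holds because every path projects to a path of the graph with the same letters. By Lemma~\ref{lem-cert}, the game is a model of~$\varphi$. It is finite if the forms are.

The claim and Lemma~\ref{lem-local} give membership in $\Pi^0_1$, decidability and finite models. For the complexity, the induction of Proposition~\ref{prop-view} has $O(|\varphi|)$ steps. Each step builds an automaton for a formula with $O(|\varphi|)$ alternations, and all other operations are elementary. The total time is a tower of height $O(|\varphi|^2)$.
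\end{proof}

\section{Lower bounds}\label{sec-lower}

In this section $n\ge2$ and all agents are active. When $i\in\{1,2\}$, we write $j$ for $3-i$.

\subsection{Storing labels in strategies}

Strategies can encode labellings through their choices in auxiliary states. This idea is used for model checking in~\cite{DLM12,LM15}, and for satisfiability of \SL{} in~\cite{Psh26}. Fix $N$ and a fresh proposition~$p$. For each agent $i$ and each $1\le k\le N$, let
\[
b_{i,k}=\forall_{\{1,\dots,n\}\setminus\{i\}}\ \mathbf X^{(i-1)N+k}p,
\qquad
\m{reg}=\bigwedge_i\ \bigwedge_{J\subseteq\{1,\dots,N\}}\exists_i\Bigl(\bigwedge_{k\in J}b_{i,k}\wedge\bigwedge_{k\notin J}\neg b_{i,k}\Bigr).
\]
The bit $b_{i,k}$ depends only on~$\sigma_i$, and $\m{reg}$ says that each agent can set its bits at will. A \emph{register} is the finite game in which agent $i$ decides, in round $(i-1)N+k$, whether $p$ holds in the next state, and which loops after $nN$ rounds. It satisfies $\m{reg}$, and it is a $B$-game because all agents are active.

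A \emph{one-step formula} is built from propositions and atoms $f_{i,k}$, using Boolean operators and the~$\exists_i$. It is evaluated in a form with labelled outcomes, where each agent $i$ holds a move $a_i$ and a map $O\to\{0,1\}^N$. Propositions are read at $\delta(a_1,\dots,a_n)$, and $f_{i,k}$ reads bit $k$ of the map of agent $i$ at that outcome. The quantifier $\exists_i$ chooses both a new move and a new map.

\begin{lemma}\label{lem-onestep}
From a one-step formula $\theta$ one can compute a core formula that has a (finite) $B$-model if, and only if, $\theta$ is satisfiable in a (finite) $B$-form.
\end{lemma}

\begin{proof}
Replace each proposition $P$ with $\Nx P$ and each $f_{i,k}$ with $\Nx b_{i,k}$, and add the conjunct $\forall_1\dots\forall_n\Nx\m{reg}$. A strategy of agent $i$ determines a move at the root and a value for its bits at each child. Under the added conjunct every such combination occurs, because the subtrees of the children are disjoint. So the translation holds exactly when $\theta$ holds in the form of the root. Conversely, any $B$-form becomes a $B$-game satisfying the added conjunct when a separate register is started at each outcome.
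\end{proof}

\subsection{Wild bounds}

Satisfiability of MSO over countable undirected graphs is as hard as true second-order arithmetic. Indeed, the standard model of arithmetic is characterised by an MSO sentence, and relational structures can be coded as graphs in a first-order definable way that preserves finiteness~\cite[Section~5.5]{Hod93}. By the same coding and Trakhtenbrot's theorem~\cite{BGG97}, the first-order sentences true in some finite graph are recursively inseparable from those true in no graph.

We may assume that MSO sentences are prenex and have only set variables. Their atoms are $X\subseteq Y$ and $\m{adj}(X,Y)$, which says that some vertex of $X$ is equal or adjacent to some vertex of~$Y$.

\begin{proposition}\label{prop-wild}
If $n\ge3$ and $B$ contains a wild bound, then satisfiability of MSO over countable graphs reduces to $\Sat(B)$. Sentences true in a finite graph are mapped to formulas with a finite $B$-model.
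\end{proposition}

\begin{proof}
Rename the agents so that $(\omega,2,1,\dots,1;\omega)$ is below a bound of~$B$. Let the sentence be $Q_1X_1\dots Q_NX_N\,\psi$. We use the axioms
\[
\forall_1\dots\forall_n\bigwedge_{i\ge3}(f_{1,1}\to\forall_i f_{1,1}),
\qquad
\forall_3\,(\exists_1\exists_2 f_{3,1}\to\forall_2\exists_1 f_{3,1}).
\]
Consider maps that mark a single outcome. The first axiom then says that the outcome depends only on the moves of agents $1$ and~$2$ (a similar device is used in~\cite{Psh26}). The second says that every outcome is possible under every move of agent~$2$.

A form satisfying the axioms defines a graph. Its vertices are the outcomes, and two distinct outcomes are adjacent if both are possible under the same move of agent~$1$. Every non-empty countable graph arises from a $B$-form, which is finite if the graph is: agent~$1$ picks an ordered pair of equal or adjacent vertices, and agent~$2$ picks one of its two components.

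Agents $2$ and $3$ now take turns to hold the set variables. Let $i_k=3$ if $N-k$ is even, and $i_k=2$ otherwise. By the axioms,
\[
\m{copy}_k=\forall_1\bigwedge_{l<k}(f_{2,l}\leftrightarrow f_{3,l})
\]
says that the first $k-1$ bits of the maps of agents $2$ and $3$ agree on all outcomes. Translate $\exists X_k$ as $\exists_{i_k}(\m{copy}_k\wedge\cdots)$ and $\forall X_k$ as $\forall_{i_k}(\m{copy}_k\to\cdots)$. After the $k$-th quantifier, the first $k$ bits of the map of agent $i_k$ encode $X_1,\dots,X_k$. In the end agent~$3$ holds all the sets, and we translate
\[
X_k\subseteq X_l\ \text{ as }\ \forall_1(f_{3,k}\to f_{3,l}),
\qquad
\m{adj}(X_k,X_l)\ \text{ as }\ \exists_1(\exists_2f_{3,k}\wedge\exists_2f_{3,l}).
\]
The translation holds in a form satisfying the axioms exactly when the sentence holds in its graph. We conclude by Lemma~\ref{lem-onestep}.
\end{proof}

\subsection{Tilings}

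A tiling system has tiles $1,\dots,K$ and two relations $C_1,C_2$ on them. For $E=\NN$ or $E=\ZZ_m$, a \emph{tiling} of $E^2$ is a map $\tau$ to tiles with $(\tau(u),\tau(u+e_i))\in C_i$ for all $u$ and~$i$, where $e_1,e_2$ are the unit vectors. Tiling $\NN^2$ is $\Pi^0_1$-complete. The systems that tile some torus $\ZZ_m^2$ are recursively inseparable from those that do not tile $\NN^2$~\cite[Section~3.1]{BGG97}. By repeating a torus tiling, we may assume that $3$ divides~$m$.

In each of the next two proofs we build a one-step formula. Every model of it yields a tiling of~$\NN^2$. Every tiling of $E^2$ yields a model, which is finite when $E$ is. With Lemma~\ref{lem-onestep}, this proves both $\Pi^0_1$-hardness and inseparability.

The first reduction sharpens that of~\cite{TW12} to two successors. In effect it concerns $S5^3$ with a single proposition; see~\cite{AN13} for related results.

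\begin{proposition}\label{prop-wide}
If $B$ contains a $3$-wide bound, then $\Sat(B)$ is $\Pi^0_1$-hard.
\end{proposition}

\begin{proof}
Let agents $1,2,3$ be unbounded; the moves of the others stay fixed. We use one proposition $P$ and no maps. For $i\in\{1,2\}$, put
\begin{align*}
\m{all}&=\forall_1P, & \m{ge}_1&=\top, \\
\m{ge}_{k+1}&=\exists_2\bigl(\m{all}\wedge\exists_3(\m{ge}_k\wedge\neg\m{all})\bigr), &
\m{is}_k&=\m{ge}_k\wedge\neg\m{ge}_{k+1},\\
\m{ord}_i&=\exists_j\exists_3(P\wedge\neg\m{all}), & T_t&=\exists_3(\m{is}_t\wedge P),\\
\m{from}_i&=\m{ord}_i\wedge\m{is}_{K+i}\wedge\forall_j(\m{ord}_j\to P), &
\m{to}_i&=\m{ord}_i\wedge\m{is}_{K+i}\wedge\forall_j(\m{ord}_j\to\neg P).
\end{align*}
Formula $\m{ord}_i$ depends only on the move of agent~$i$. The $T_t$ depend only on the moves of $1$ and~$2$, and $\m{from}_i$ and $\m{to}_i$ only on those of $i$ and~$3$. Our formula is the conjunction, over $i\in\{1,2\}$ and $(t,t')\notin C_i$, of
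\begin{gather}
\exists_1\exists_2(\m{ord}_1\wedge\m{ord}_2)\ \wedge\ \forall_1\forall_2\Bigl(\m{ord}_1\wedge\m{ord}_2\to\bigvee_{t\le K}T_t\Bigr),\label{w1}\\
\forall_i\bigl(\m{ord}_i\to\exists_3(\m{from}_i\wedge\exists_i\,\m{to}_i)\bigr),\label{w2}\\
\forall_3\forall_j\bigl(\m{ord}_j\to\neg(\exists_i(\m{from}_i\wedge T_t)\wedge\exists_i(\m{to}_i\wedge T_{t'}))\bigr).\label{w3}
\end{gather}
In a model, \eqref{w1} and \eqref{w2} give an infinite sequence of $\m{ord}_i$-moves for each~$i$, in which consecutive moves satisfy $\m{from}_i$ and $\m{to}_i$ with a common move of agent~$3$. By~\eqref{w1}, each pair of moves from the two sequences satisfies some~$T_t$. By~\eqref{w3}, any choice of these tiles is a tiling.

Conversely, let $\tau$ tile $E^2$. Take
\[
A_1=E\cup\{\star\},\qquad A_2=E\cup\{y_1,\dots,y_{K+2}\},\qquad A_3=\{1,\dots,K\}\cup(\{1,2\}\times E),
\]
and define $\kappa$ on $A_3$ by $\kappa(t)=t$ and $\kappa(i,a)=K+i$. There are two outcomes, of which one satisfies~$P$. We let $P$ hold:
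\begin{itemize}
\item at $(x,y_h,z)$ iff $h\le\kappa(z)$;
\item never at $(\star,y,z)$ with $y\in E$;
\item at $(x_1,x_2,t)$, with $x_1,x_2\in E$, iff $\tau(x_1,x_2)=t$;
\item at $(x_1,x_2,(i,a))$, with $x_1,x_2\in E$, iff $x_i=a$, or $x_i\ne a+1$ and $x_j=0$.
\end{itemize}
Then $\m{all}$ holds exactly at the pairs $(y_h,z)$ with $h\le\kappa(z)$. By induction, $\m{ge}_k$ means $\kappa(z)\ge k$ for $k\le K+3$. The $\m{ord}_i$-moves are the elements of~$E$, and $T_t$ describes $\tau$ on them. Finally, $\m{from}_i$ holds exactly when $z=(i,x_i)$, and $\m{to}_i$ exactly when $z=(i,a)$ with $x_i=a+1$. So \eqref{w1}--\eqref{w3} hold.
\end{proof}

With two agents, the third variable is replaced by the identity of outcomes.

\begin{proposition}
If $n=2$ and $(\omega,\omega;\omega)\in B$, then $\Sat(B)$ is $\Pi^0_1$-hard.
\end{proposition}

\begin{proof}
Take $N=1$, and write $f=f_{1,1}$ and $g=f_{2,1}$. We use propositions $P_s$ and $M_s$ for $s\in\ZZ_3^2$, and $T_t$ for each tile. An outcome labelled $P_s$ is a \emph{point of sort}~$s$, and the $M_s$ are \emph{markers}. For $e\in\{e_1,e_2\}$, put
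\begin{gather*}
\m{has}_s=\exists_2P_s,\qquad \m{one}_s=\exists_1M_s,\qquad \m{sq}_s=\bigwedge_{a\in\{0,1\}^2}\m{has}_{s+a},\\
\m{test}_{s,e}=\exists_2\Bigl(P_s\wedge g\wedge\m{one}_{s+e}\wedge\forall_1\bigl(\m{has}_s\wedge\m{has}_{s+e}\to P_{s+e}\vee(P_s\wedge\neg g)\bigr)\Bigr).
\end{gather*}
Our formula says that there is a point, that each point has exactly one sort and one tile, and that for all $s$, $i$ and $(t,t')\notin C_i$:
\begin{gather}
\forall_1\neg\bigl(\exists_2(P_s\wedge f)\wedge\exists_2(P_s\wedge\neg f)\bigr),\label{a1}\\
\forall_2\bigl(\m{one}_s\to\neg(\exists_1(P_s\wedge g)\wedge\exists_1(P_s\wedge\neg g))\bigr),\label{a2}\\
\forall_1\bigl(\m{has}_s\to\exists_2\bigl(P_s\wedge\m{one}_s\wedge\exists_1(P_s\wedge\m{sq}_s)\wedge\exists_1(P_s\wedge\m{test}_{s,e_1}\wedge\m{test}_{s,e_2})\bigr)\bigr),\label{a3}\\
\forall_1\neg\bigl(\exists_2(P_s\wedge T_t)\wedge\exists_2(P_{s+e_i}\wedge T_{t'})\bigr).\label{a4}
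\end{gather}
Formula \eqref{a1} says that a row has at most one point of each sort. Formula \eqref{a2} says that a column containing $M_s$ has at most one point of sort~$s$.

Take a model and a point $u$ of sort~$s$, and apply \eqref{a3} to a row containing~$u$. By \eqref{a1} and \eqref{a2}, $u$ is the only point of sort $s$ in the column obtained. So $u$ lies in a row satisfying $\m{sq}_s$, and in a row satisfying $\m{test}_{s,e_i}$ for both~$i$. The latter provides a column~$c$, with at most one point of sort $s+e_i$, and a map that makes $g$ true at~$u$.

Let $r$ be any row that contains $u$ and a point of sort $s+e_i$. The outcome of $r$ against $c$ cannot be of sort~$s$, since it would then be~$u$, where $g$ is true. It is therefore of sort $s+e_i$. Hence all such rows contain the same point of sort $s+e_i$, which we call $h_i(u)$. In a $\m{sq}_s$-row containing~$u$, the point of sort $s+e_1+e_2$ is both $h_1(h_2(u))$ and $h_2(h_1(u))$. So $h_1$ and $h_2$ commute. By \eqref{a4}, the tiles of the points $h_1^xh_2^y(u)$ form a tiling of~$\NN^2$.

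Conversely, let $\tau$ tile~$E^2$. The points are the elements $u$ of~$E^2$, with tile $\tau(u)$ and sort $s(u)=u\bmod3$. There is one further outcome for each marker. The rows are the singletons $\{u\}$ and the squares $u+\{0,1\}^2$. If a square contains $u$ and a point of sort $s(u)+e$, then this point is $u+e$. There are two kinds of columns.
\begin{itemize}
\item Column $c_u$ yields $u$ on the rows containing~$u$, and $M_{s(u)}$ on the others.
\item Column $c_{u,e}$ yields $u$ on $\{u\}$. On a square with points of both sorts $s(u)$ and $s(u)+e$, it yields $u+e$ if the square contains~$u$, and the point of sort $s(u)$ of the square otherwise. On all other rows it yields $M_{s(u)+e}$.
\end{itemize}
The points that are possible in a row are exactly its elements, which gives \eqref{a1} and~\eqref{a4}. Each column contains one marker and exactly one point of the corresponding sort, which gives~\eqref{a2}. For \eqref{a3}, given a row with a point $u$ of sort~$s$, use the column $c_u$ and the rows $u+\{0,1\}^2$ and~$\{u\}$. Formula $\m{test}_{s,e}$ is witnessed by $c_{u,e}$, with $g$ true only at~$u$.
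\end{proof}

\subsection{The decidable cases}

The non-elementary lower bound of~\cite{LM13} holds for every~$B$ with two active agents.

\begin{proposition}\label{prop-tower}
$\Sat(B)$ is \Tower-hard.
\end{proposition}

\begin{proof}
We reduce from the truth of closed formulas $Q_1p_1\dots Q_Np_N\,\psi$ of quantified LTL, with $\psi$ in LTL. This problem is \Tower-hard~\cite{SVW87,Sch16}. The strategies of the agents other than $1$ and $2$ stay fixed, except inside $b_{i,k}$ and $\m{reg}$. Take propositions $m$ and~$t$, and let
\[
t_1=t,\qquad t_2=\neg t,\qquad c_i=\exists_j\Nx\Nx m,\qquad r_{i,k}=\exists_j\Nx(\neg m\wedge b_{i,k}).
\]
Neither $c_i$ nor $r_{i,k}$ depends on~$\sigma_j$. Let $\Gamma$ be the conjunction, over $i\in\{1,2\}$, of
\begin{gather*}
t\wedge\Gl\bigl(m\wedge(t\leftrightarrow\Nx\neg t)\bigr),\qquad
\Gl\forall_1\forall_2\Nx\bigl((\neg m\to\m{reg})\wedge(m\to\exists_ic_i\wedge\exists_i\neg c_i)\bigr),\\
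\Gl\forall_i\neg\bigl(\exists_j\Nx(m\wedge c_i)\wedge\exists_j\Nx(m\wedge\neg c_i)\bigr),\qquad
\Gl(t_i\to\forall_i\exists_j\Nx\neg m).
\end{gather*}
It has a $B$-model: a cycle of two $m$-states satisfying $t_1$ and $t_2$, where in the $t_i$-state agent $j$ may leave to a register.

Consider any profile satisfying~$\Gamma$, and let $\pi$ be its play. At a node of~$\pi$, a move of agent $i$ allows at most one $m$-child. Otherwise agent $i$ could make $c_i$ true in one such child and false in another, contradicting the third conjunct. So if the play is~$\pi$, and one agent changes strategy while keeping $\Gl m$, the play remains~$\pi$. Moreover, by the second and fourth conjuncts, agent $i$ can give arbitrary values to the $r_{i,k}$ at all the $t_i$-nodes of~$\pi$. It does so by changing its strategy only below their non-$m$ children, which does not affect the play.

Let $w_{1,k}=r_{1,k}$ and $w_{2,k}=\Nx r_{2,k}$. Read at the even positions of~$\pi$, these formulas give each of the two agents $N$ arbitrary infinite sequences of bits. As in Proposition~\ref{prop-wild}, let the agents execute the quantifiers in turn, the $k$-th one being guarded by
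\[
\Gl m\wedge\Gl\Bigl(t\to\bigwedge_{l<k}(w_{1,l}\leftrightarrow w_{2,l})\Bigr).
\]
In $\psi$, replace $\Nx$ with $\Nx\Nx$ and $\alpha\Un\beta$ with $(t\to\alpha)\Un(t\wedge\beta)$. Then replace $p_k$ with $w_{i,k}$, where $i$ is the last agent to quantify. Under~$\Gamma$, the result holds exactly when the original formula is true. Its conjunction with $\Gamma$ has exponential size.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Results for Strategy Logic}

\paragraph{The logic.}
\SL{} extends LTL with a quantifier $\ex x\varphi$ over strategies, its dual $\al x\varphi$, and a binding $(i,x)\varphi$ that makes agent $i$ follow strategy~$x$. Temporal operators are evaluated along the play of the strategies currently bound; see~\cite{MMPV17} for the full semantics.

A variable may be bound to several agents, so all agents share one countable set $M$ of moves. In shapes we therefore count the moves of an agent up to \emph{equivalence}, where two moves are equivalent for that agent at a state if exchanging them never changes the outcome. This convention would not change $\Sat(B)$ for \ATLsc, since duplicate moves are irrelevant there.

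\begin{theorem}\label{thm-sl}
Assume that $n\ge2$ and that all agents are active in~$B$. Satisfiability of \SL{} over $B$-games is
\begin{enumerate}
\item many-one equivalent to true second-order arithmetic, if $B$ contains a wild bound;
\item $\Pi^0_1$-complete, if $B$ contains a $2$-wide bound but no wild bound;
\item \Tower-complete otherwise, and then finite models suffice.
\end{enumerate}
In cases 1 and 2, the sentences with a finite $B$-model are recursively inseparable from those with no $B$-model.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Case~1 is as before. In the other cases we use the skeletons of Section~\ref{sec-narrow}, with tables $M^n\to\{1,\dots,D\}$. Rename the variables apart, so that at each subformula the variable followed by each agent is known from the syntax.

At an owned node, a $k$-annotation now selects one child for each variable in scope: the child reached if the owner follows that variable. At a narrow node, it records the first-order type of rank~$k$, without equality, of the tuple of moves prescribed by these variables. This type determines the outcome under every binding. It also determines the types of rank $k-1$ of the extensions of the tuple by one move. We translate $\ex x$ by choosing such an extension at each narrow node, and a child for $x$ at each owned node. The proofs of Lemma~\ref{lem-ann} and Theorem~\ref{thm-narrow} then apply unchanged. Different tables are given a common set of moves by duplicating moves.

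It remains to see which types occur in tables. This is a $\Pi^0_1$ question, because bounds on the number of equivalence classes are first-order. In case~3, a narrow bound has at most one agent $i$ with $m_i=\omega$, and this agent has at most $d^{\prod_{i'\ne i}m_{i'}}$ classes. Identifying the moves that are equivalent for all agents changes no type, and leaves a table of bounded size. So the question is decidable, and finite tables suffice.

\emph{Lower bounds.} Core formulas embed in \SL, by writing $\exists_i$ as $\ex x(i,x)$. So Proposition~\ref{prop-tower} applies. For the other cases, let agents $1$ and $2$ be those that make the bound $2$-wide or wild, with $m_1=\omega$. Bind all other agents to existentially quantified strategies, and write $[y,z]\psi$ for $(1,y)(2,z)\Nx\psi$.

In case~2, the formula $I(y,z)=[y,z]p$ defines a relation between the first moves of $y$ and~$z$, and any relation can be obtained with two outcomes. Let $y\approx y'$ stand for $\al z(I(y,z)\leftrightarrow I(y',z))$. Declare two distinct $\approx$-classes adjacent if $\ex z(I(y,z)\wedge I(y',z))$. This defines a graph. Every graph is obtained by letting agent~$1$ pick a vertex and agent~$2$ an edge or a singleton, with $I$ as membership. So first-order satisfiability over graphs, which is $\Pi^0_1$-complete, reduces to our problem, and finite graphs give finite models.

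In case~1, let
\[
\m{bit}(x)=(1,x)\,\al{x_2}(2,x_2)\dots\al{x_n}(n,x_n)\,\Nx p,
\]
and require $\al y\al z\,[y,z]\bigl(\ex x\m{bit}(x)\wedge\ex x\neg\m{bit}(x)\bigr)$. Consider the outcomes that agents $1$ and $2$ can produce at the root. A strategy $x$ defines the set of those where $\m{bit}(x)$ holds, and every set is defined by some strategy. Give these outcomes the graph structure of Proposition~\ref{prop-wild}. Translate set quantifiers as strategy quantifiers, and translate
\begin{align*}
X\subseteq Y\quad&\text{as}\quad\al y\al z\,[y,z](\m{bit}(X)\to\m{bit}(Y)),\\
\m{adj}(X,Y)\quad&\text{as}\quad\ex y\bigl(\ex z[y,z]\m{bit}(X)\wedge\ex z[y,z]\m{bit}(Y)\bigr).
\end{align*}
As in that proposition, every graph arises from a form of shape below $(\omega,2,1,\dots,1;\omega)$, here with a register at each outcome. So MSO over graphs reduces to our problem, and finite graphs give finite models.
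\end{proof}

Case~1 strengthens the lower bound of~\cite{Psh26} for full \SL{} to two agents, one of which has only two inequivalent moves. The proof also shows that in case~3 every state is turn-based or has boundedly many inequivalent moves. For \SL, the two restrictions of~\cite{LM13} can thus be mixed, but not relaxed.

\section{Conclusion}

We have determined which bounds on moves and successors make satisfiability decidable for \ATLsc{} and \SL, and the complexity of the problem for every finite set of bounds with at least two active agents. \ATLsc{} tolerates more concurrency than \SL{} because it holds only one strategy per agent. Two questions remain open here. One is the exact height of the tower for a given nesting depth of strategy quantifiers. The other is to find a similar classification for restrictions on the structure of forms, rather than on their size.

\end{document}
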